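\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Hs}{\mathring H^\sigma}

\begin{document}

\title[Fractional Sobolev minimizers on the half-space]{Fractional Sobolev minimizers on the half-space:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank, Jin and Xiong proved that for $n\geq 4\sigma$ the sharp Sobolev constant of order $\sigma$ is smaller on a half-space than on $\R^n$, and that such a gap makes minimizing sequences compact up to symmetries. We give short, elementary proofs of both statements. The argument also covers $\sigma=1/2$, which their compactness theorem excludes.
\end{abstract}

\maketitle

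\section{Introduction}

Throughout, $n\geq 1$, $0<\sigma<1$, $n>2\sigma$ and $q:=2n/(n-2\sigma)$. Let $\Omega$ be $\R^n$ or a half-space, such as $\R^n_+=\{x\in\R^n: x_n>0\}$. The fractional Sobolev inequality on $\Omega$ bounds the $L^q$ norm of a real function in terms of the energy
$$
I_\Omega[u] := \iint_{\Omega\times\Omega} \frac{(u(x)-u(y))^2}{|x-y|^{n+2\sigma}}\,\ud x\,\ud y \,.
$$
Precisely, it says that
$$
S(\Omega) := \inf_{0\not\equiv u\in C^1_c(\Omega)} \frac{I_\Omega[u]}{\|u\|_q^2}
$$
is positive. (This is reproved in Lemma \ref{averages} below.) Hence the completion $\Hs(\Omega)$ of $C^1_c(\Omega)$ in the norm $I_\Omega^{1/2}$ is a Hilbert space of functions, continuously embedded in $L^q(\Omega)$, and the infimum may be taken over this space. We write $I_\Omega[u,v]$ for its inner product, and we extend its elements by zero outside $\Omega$.

On $\R^n$ the problem is well understood, and we shall quote two facts about it. The first is the standard identification
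\begin{equation}\label{eq:space}
\Hs(\R^n)=\{u\in L^q(\R^n):\ I_{\R^n}[u]<\infty\} \,;
\end{equation}
see, for instance, \cite[Section 3]{BrGoVa}. The second is Lieb's theorem \cite{Lieb} that $(1+|x|^2)^{-(n-2\sigma)/2}$ is a minimizer for $S(\R^n)$.

Our subject is the problem on $\R^n_+$. There the energy and the $L^q$ norm are preserved by the maps
$$
u\mapsto r^{n/q}\,u(r\,\cdot\,+a)\,,\qquad r>0\,,\quad a\in\partial\R^n_+\,,
$$
which we call \emph{symmetries}. We shall prove the two main theorems of Frank, Jin and Xiong \cite{FrJiXi}, in the following form.

\begin{theorem}\label{gap}
If $n\geq 4\sigma$, then
\begin{equation}\label{eq:gap}
S(\R^n_+)<S(\R^n)\,.
\end{equation}
\end{theorem}

The gap restores compactness, whether or not $n\geq4\sigma$.

\begin{theorem}\label{compact}
Suppose that \eqref{eq:gap} holds, and let $(u_k)\subset\Hs(\R^n_+)$ be a minimizing sequence for $S(\R^n_+)$ with $I_{\R^n_+}[u_k]=1$. After a suitable symmetry is applied to each $u_k$, the sequence is relatively compact in $\Hs(\R^n_+)$. Consequently, $S(\R^n_+)$ has a minimizer.
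\end{theorem}

In \cite{FrJiXi} Theorem \ref{compact} is proved for $\sigma\neq1/2$, and the need for this restriction is left open. It stems from the Hardy inequality of Bogdan and Dyda \cite{BoDy}, which we do not use. The existence of a minimizer for $\sigma=1/2$ can also be deduced from work of Musina and Nazarov on the Neumann problem \cite[Theorem 1.1 and Remark 2.3]{MuNa2}. The applications of the two theorems to bounded domains are not revisited here; for these see \cite{FrJiXi} and the later papers \cite{FaTe,FrJiWa}.

Let us recall how the theorems were obtained before. Theorem \ref{gap} is an instance of the phenomenon discovered by Aubin \cite{Au} and by Br\'ezis and Nirenberg \cite{BrNi}. Its proof in \cite{FrJiXi} multiplies Lieb's minimizer by a cut-off function and estimates the fractional Laplacian of the product pointwise. For Theorem \ref{compact}, that paper introduces and solves a second variational problem, posed over sequences that tend weakly to zero modulo symmetries. This requires a refined Sobolev inequality for the heat semigroup, Hardy's inequality and two applications of the Br\'ezis--Lieb lemma \cite{BrLi}.

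The shortest earlier existence proof that we know is due to Musina and Nazarov \cite{MuNa1}, who treat a family of Hardy--Sobolev inequalities containing ours when $\sigma\neq 1/2$. They construct a particular minimizing sequence with a non-zero weak limit, using Ekeland's principle, a commutator estimate, a covering and two localizations. They take the strict inequality from results on the fractional Br\'ezis--Nirenberg problem. Related problems on hyperbolic space are treated in \cite{ChCh} by a frequency decomposition and the Br\'ezis--Lieb lemma.

\medskip

Our proofs use no cut-off functions, no splitting of a sequence into a limit and a remainder, and no perturbed variational principle. Both rest on the elementary inequality
\begin{equation}\label{eq:tangent}
\|u+f\|_q^2\ \geq\ 1+2\int_{\R^n}|u|^{q-2}u f\,\ud x
\qquad\text{for}\ u,f\in L^q(\R^n)\ \text{with}\ \|u\|_q=1\,.
\end{equation}
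To see it, combine H\"older's inequality $\|u+f\|_q\geq\int|u|^{q-2}u\,(u+f)\,\ud x$ with $s^2\geq 2s-1$.

For Theorem \ref{gap} we subtract a constant from Lieb's minimizer and take the positive part. This cannot increase the energy, so the only error is in the $L^q$ norm, and \eqref{eq:tangent} bounds it. Such trial functions go back to Aubin \cite{Au}. In the fractional setting they appear, as does the H\"older step behind \eqref{eq:tangent}, in work of Dima and Ignat on finite elements \cite{DiIg}.

For Theorem \ref{compact} we rescale and translate the sequence so that it has a limit $v\not\equiv0$ on a limiting domain $\Omega$, which is $\R^n_+$ or $\R^n$. In both cases \eqref{eq:tangent} gives
$$
S(\Omega)\leq S(\R^n_+)\,\|v\|_q^{q-2}\,,\qquad\text{where}\ \|v\|_q\leq 1\,.
$$
This one inequality rules out both escape from the boundary and loss of mass. It is a version of the classical device of testing a limiting Euler--Lagrange equation against the weak limit, but thanks to \eqref{eq:tangent} the sequence need not solve any equation.

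The limit is found, as in \cite{FrJiXi}, from a refined Sobolev inequality of the kind studied in \cite{GeMeOr,PaPi,VS}. We prove the one we need in a few lines, directly on the half-space, and this is what makes Hardy's inequality unnecessary. The proof adapts Br\'ezis's averaging proof of the fractional Sobolev inequality, presented in \cite[Proposition 15.5]{Po}. For related pointwise arguments see Hedberg \cite{He} and Van Schaftingen \cite{VS}.

\section{Establishing the strict inequality \eqref{eq:gap}}

Here we keep the scale of Lieb's minimizer fixed and move the boundary away from it. Positive constants $c$ and $C$ depend only on $n$ and $\sigma$.

\begin{proof}[Proof of Theorem \ref{gap}]
Let $U$ be the positive multiple of $(1+|x|^2)^{-(n-2\sigma)/2}$ with $\|U\|_q=1$, so that $I_{\R^n}[U]=S(\R^n)$. For $R>0$ let $t_R\leq CR^{2\sigma-n}$ be the value of $U$ on $\{|x|=R\}$, and put
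$$
u_R:=(U-t_R)_+\,,\qquad \Omega_R:=\{x_n>-2R\}\,.
$$
The function $u_R$ is Lipschitz and vanishes outside $B:=\{|x|<R\}$, so by mollification it belongs to $\Hs(\Omega_R)$.

Since $u_R-U\geq -t_R$ and since $U^{q-1}\leq C(1+|x|)^{-n-2\sigma}$ is integrable, \eqref{eq:tangent} gives
\begin{equation}\label{eq:loss}
\|u_R\|_q^2\geq 1-2t_R\int_{\R^n}U^{q-1}\,\ud x\geq 1-CR^{2\sigma-n}\,.
\end{equation}
Next, $|u_R(x)-u_R(y)|\leq|U(x)-U(y)|$, and so $I_{\R^n}[u_R]\leq S(\R^n)$. The ball $B':=B-3Re_n$ lies outside $\Omega_R$, and $|x-y|\leq 5R$ on $B\times B'$. Therefore
\begin{equation}\label{eq:gain}
I_{\Omega_R}[u_R]\leq I_{\R^n}[u_R]-\iint_{B\times B'}\frac{u_R(x)^2}{|x-y|^{n+2\sigma}}\,\ud x\,\ud y
\leq S(\R^n)-cR^{-2\sigma}\|u_R\|_2^2\,.
\end{equation}
From \eqref{eq:loss} and \eqref{eq:gain} we get
$$
R^{2\sigma}\left(I_{\Omega_R}[u_R]-S(\R^n)\|u_R\|_q^2\right)\leq CR^{4\sigma-n}-c\,\|u_R\|_2^2\,.
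$$
As $R\to\infty$, monotone convergence gives $\|u_R\|_2^2\to\int U^2\,\ud x\in(0,\infty]$. If $n>4\sigma$, then $R^{4\sigma-n}\to 0$. If $n=4\sigma$, then $U^2$ is a multiple of $(1+|x|^2)^{-n/2}$ and its integral is infinite. In either case the right side is negative for large $R$, and then $S(\R^n_+)=S(\Omega_R)<S(\R^n)$.
\end{proof}

\section{Compactness of minimizing sequences}

We deduce Theorem \ref{compact} from the following statement, which concerns arbitrary bounded sequences.

\begin{proposition}\label{limit}
Let $(u_k)$ be bounded in $\Hs(\R^n_+)$ with $\|u_k\|_q=1$. After a suitable symmetry is applied to each $u_k$, every subsequence has a further subsequence along which
$$
v_k:=u_k(\,\cdot\,+c_ke_n)\to v\not\equiv 0\qquad\text{almost everywhere in}\ \R^n\,,
$$
where the numbers $c_k\geq0$ either all vanish or increase to infinity.
\end{proposition}

We postpone its proof and first derive the theorem. Recall that a sequence which is bounded in $L^p$, $1<p<\infty$, and converges almost everywhere also converges weakly in $L^p$, to the same limit.

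\begin{proof}[Proof of Theorem \ref{compact}]
Write $S_+:=S(\R^n_+)$. Since $\|u_k\|_q\to S_+^{-1/2}$, we may change the normalization to
$$
\|u_k\|_q=1\,,\qquad I_{\R^n_+}[u_k]\to S_+\,.
$$
It suffices to prove strong convergence along any subsequence as in Proposition \ref{limit}. Let $\Omega_k:=\{x_n>-c_k\}$ and $\Omega:=\bigcup_k\Omega_k$, so that $v_k\in\Hs(\Omega_k)$ and $\Omega$ is $\R^n_+$ or $\R^n$.

\emph{Step 1. The limit belongs to $\Hs(\Omega)$.}
By Fatou's lemma, $\|v\|_q\leq1$ and $I_\Omega[v]\leq S_+$. If $\Omega=\R^n$, the claim follows from \eqref{eq:space}. If $\Omega=\R^n_+$, then $v_k=u_k$ is bounded in the Hilbert space $\Hs(\R^n_+)$ and tends weakly to $v$ in $L^q$. Hence $v\in\Hs(\R^n_+)$ and $u_k\rightharpoonup v$ in $\Hs(\R^n_+)$.

\emph{Step 2. An inequality for the limit.}
Let $\phi\in C^1_c(\Omega)$. For large $k$ we have $\phi\in C^1_c(\Omega_k)$. The Sobolev inequality for $v_k+\phi$ on $\Omega_k$, followed by \eqref{eq:tangent}, then gives
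$$
I_{\Omega_k}[v_k]+2I_{\Omega_k}[v_k,\phi]+I_{\Omega_k}[\phi]
\ \geq\ S_++2S_+\int_\Omega|v_k|^{q-2}v_k\,\phi\,\ud x\,.
$$
Here $I_{\Omega_k}[v_k]\to S_+$ and $I_{\Omega_k}[\phi]\leq I_\Omega[\phi]$. The functions
$$
\chi_{\Omega_k\times\Omega_k}(x,y)\,\frac{v_k(x)-v_k(y)}{|x-y|^{(n+2\sigma)/2}}
\qquad\text{and}\qquad |v_k|^{q-2}v_k
$$
are bounded in $L^2(\Omega\times\Omega)$ and $L^{q/(q-1)}(\Omega)$, respectively. They converge almost everywhere, hence weakly. Letting $k\to\infty$ we obtain
$$
2I_\Omega[v,\phi]+I_\Omega[\phi]\geq 2S_+\int_\Omega|v|^{q-2}v\,\phi\,\ud x\,.
$$
By density this holds for all $\phi\in\Hs(\Omega)$, so by Step 1 we may take $\phi=-tv$ with $t>0$. This gives $(1-t/2)I_\Omega[v]\leq S_+\|v\|_q^q$. Letting $t\to0$ and using the Sobolev inequality on $\Omega$, we arrive at
\begin{equation}\label{eq:chain}
S(\Omega)\,\|v\|_q^2\ \leq\ I_\Omega[v]\ \leq\ S_+\|v\|_q^q\,.
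\end{equation}

\emph{Step 3. Conclusion.}
Since $0<\|v\|_q\leq1$ and $q>2$, \eqref{eq:chain} implies $S(\Omega)\leq S_+$. By \eqref{eq:gap}, this forces $\Omega=\R^n_+$. Now \eqref{eq:chain} shows that $\|v\|_q=1$ and
$$
I_{\R^n_+}[v]=S_+=\lim_{k\to\infty} I_{\R^n_+}[u_k]\,.
$$
Thus $v$ is a minimizer, and the weak convergence $u_k\rightharpoonup v$ in $\Hs(\R^n_+)$ is strong.
\end{proof}

\subsection{Finding a non-zero limit}

It remains to prove Proposition \ref{limit}. We compare a function with its averages over cubes,
$$
A_ru(x):=r^{-n}\int_{x+(0,r)^n}u(y)\,\ud y\,.
$$
These cubes point upwards, so they stay inside any half-space $\{y_n>-c\}$ that contains $x$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
|A_ru(x)|\leq r^{-n/q}\|u\|_q\,.
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{averages}
Let $\Omega=\{x_n>-c\}$ with $0\leq c\leq\infty$, and let $u\in L^q(\Omega)$ with $I_\Omega[u]<\infty$. Then, with $C$ depending only on $n$ and $\sigma$,
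\begin{align}
\int_\Omega(u-A_ru)^2\,\ud x&\leq C\,r^{2\sigma}I_\Omega[u]\qquad\text{for all}\ r>0\,,\label{eq:approx}\\
\int_\Omega|u|^q\,\ud x&\leq C\,\Big(\sup_{r>0,\ x\in\Omega}r^{n/q}|A_ru(x)|\Big)^{q-2}I_\Omega[u]\,.\label{eq:refined}
\end{align}
\end{lemma}

Note that \eqref{eq:holder} and \eqref{eq:refined} together give $S(\Omega)>0$.

\begin{proof}[Proof of Proposition \ref{limit}]
By \eqref{eq:refined} there are $\delta>0$, $r_k>0$ and $z_k\in\R^n_+$ with $r_k^{n/q}|A_{r_k}u_k(z_k)|\geq\delta$ for all $k$. Write $z_k=a_k+r_kh_ke_n$ with $a_k\in\partial\R^n_+$ and $h_k>0$. Replacing $u_k$ by $r_k^{n/q}u_k(r_k\,\cdot\,+a_k)$, we obtain
$$
\int_{h_ke_n+(0,1)^n}|u_k|\,\ud x\geq\delta\,.
$$
Any subsequence has a further one along which $h_k$ is bounded or increases to infinity. Set $c_k:=0$ in the first case and $c_k:=h_k$ in the second. As before, let $\Omega_k:=\{x_n>-c_k\}$ and $\Omega:=\bigcup_k\Omega_k$. In both cases there is a bounded open set $K_0\subset\Omega$ with $\int_{K_0}|v_k|\,\ud x\geq\delta$ for all $k$. We may also assume that $v_k\rightharpoonup v$ in $L^q(\R^n)$.

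Let $K\subset\Omega$ be bounded and open, so that $K\subset\Omega_k$ for large $k$. For fixed $r$, weak convergence gives $A_rv_k\to A_rv$ pointwise, and hence in $L^2(K)$ by \eqref{eq:holder} and dominated convergence. Applying \eqref{eq:approx} on $\Omega_j$ and $\Omega_k$, we find
$$
\limsup_{j,k\to\infty}\|v_j-v_k\|_{L^2(K)}\leq C'r^\sigma
$$
with $C'$ independent of $r$. Since $r$ is arbitrary, $(v_k)$ converges in $L^2(K)$, necessarily to $v$. The choice $K=K_0$ shows that $v\not\equiv0$. Finally, all the functions vanish outside $\Omega$, so a diagonal subsequence converges almost everywhere in $\R^n$.
\end{proof}

\appendix

\section{Two inequalities for averages over cubes}

Both parts of Lemma \ref{averages} come from a single pointwise bound.

\begin{proof}[Proof of Lemma \ref{averages}]
Fix an everywhere finite representative of $u$ and put
$$
g(x):=\int_\Omega\frac{(u(x)-u(y))^2}{|x-y|^{n+2\sigma}}\,\ud y\,,
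\qquad\text{so that}\qquad \int_\Omega g\,\ud x=I_\Omega[u]\,.
$$
For every $x\in\Omega$ and $r>0$, the cube $x+(0,r)^n$ lies in $\Omega$ and its points are within distance $\sqrt n\,r$ of $x$. By the Schwarz inequality,
\begin{equation}\label{eq:pointwise}
(u(x)-A_ru(x))^2\leq r^{-n}\int_{x+(0,r)^n}(u(x)-u(y))^2\,\ud y\leq n^{\frac{n+2\sigma}2}\,r^{2\sigma}g(x)\,.
\end{equation}
Integration over $x$ proves \eqref{eq:approx}.

Now let $m$ be any number larger than the supremum in \eqref{eq:refined}. Given $x$ with $u(x)\neq0$, choose $r$ so that $m\,r^{-n/q}=|u(x)|/2$. Then $|A_ru(x)|\leq|u(x)|/2$, so the left side of \eqref{eq:pointwise} is at least $u(x)^2/4$. Since $2\sigma q/n=q-2$, we also have $r^{2\sigma}=(2m/|u(x)|)^{q-2}$. Hence
$$
|u(x)|^q\leq 2^q\,n^{\frac{n+2\sigma}2}\,m^{q-2}g(x)\,,
$$
and this is trivially true where $u(x)=0$. Integrating over $x$ and letting $m$ decrease to the supremum, we obtain \eqref{eq:refined}.
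\end{proof}

\end{document}
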